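\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A short proof that planar directed graphs can require four cops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A classical theorem of Aigner and Fromme states that three cops can catch
  a robber on any connected planar graph.  Loh and Oh showed that this
  fails for strongly connected planar digraphs, using an example with tens
  of thousands of vertices and a robber strategy with several phases.  We
  give a much simpler proof: it suffices to replace each edge of the
  dodecahedron by a directed 4-cycle.  On the resulting 80-vertex oriented
  graph, the robber evades three cops by following a single rule.
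\end{abstract}

\section{Introduction}

Pursuit games on graphs have simple rules, but their outcome can be hard to
determine even on very structured boards.  The best known of them is
\emph{Cops and Robbers}, due to Nowakowski and Winkler \cite{NW} and to
Quilliot \cite{Quilliot}.  One player puts $k$ cops on vertices of a finite
graph, not necessarily distinct, and the other then picks a vertex for the
robber.  The two sides take turns, cops first, with full information.  In a
turn, each piece of the side to play either stays put or crosses one edge.
In a digraph, edges may be crossed only in their given direction.  The cops
win if one of them ever shares a vertex with the robber, and the least $k$
for which they can force this is the \emph{cop number}.  The book
\cite{BN} is a general reference.

Aigner and Fromme \cite{AF} proved that connected planar graphs have cop
number at most three.  The dodecahedron attains this value, by the
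following observation from the same paper.

\begin{lemma}
  \label{lem:AF}
  If a graph has girth at least five and minimum degree $\delta$, then its
  cop number is at least $\delta$.
\end{lemma}

The reason is that a cop controls at most one neighbor of the robber's
vertex.  Frankl \cite{Frankl} extended the argument to robbers who plan
several moves at a time, and Bradshaw, Hosseini, Mohar, and Stacho
\cite{BHMS} developed versions for digraphs.

Frieze, Krivelevich, and Loh \cite{FKL} studied the cop number of strongly
connected digraphs, and Loh and Oh \cite{LO} took up the planar case.  They
proved an upper bound of $O(\sqrt n)$ for $n$ vertices, and showed that
three cops do not always suffice.  As far as we know, it is still open
whether a constant number do; see \cite{BM, Khatri}.  Their example has
more than 60,000 vertices.  It replaces the vertices of an icosahedron by
wheel-like gadgets, joined by one-way paths of length 1000.  The robber's
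strategy depends on the number of cops in his gadget, and in one case it
includes a separate chase around the rim.

We give a short proof of their theorem.  As in \cite{LO}, the example is an
\emph{oriented graph}, meaning that it has no pair of opposite edges.

\begin{theorem}
  \label{thm:main}
  Some strongly connected planar oriented graph on 80 vertices has cop
  number at least four.
\end{theorem}

We keep one idea of Loh and Oh, that a cop who approaches the robber along
a one-way path stops guarding his escape routes, and insert it directly
into the argument for Lemma \ref{lem:AF}.  They observed that a directed
form of that lemma gains one cop, but cannot reach four in the plane, since
a planar oriented graph always has a vertex of out-degree at most two.  The
way around this is that the robber needs three choices only at the vertices
where he stops.  Paths of length two are then enough, and no gadgets are
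needed at the vertices.

The operation we use is not new.  It is mentioned in \cite{LO} as a way to
remove opposite edges, and it is the \emph{strong 2-subdivision}\/ studied
by Das, Gahlawat, Sahoo, and Sen \cite{DGSS} and by Gahlawat, Myint, and
Sen \cite{GMS}.  The latter authors showed that it never lowers the cop
number and raises it by at most one.  The closest analogue of our example
is due to Clow, Huggan, and Messinger \cite{CHM}, who showed that the
undirected dodecahedron, with every edge subdivided once, requires four
cops in a different game where the robber may attack the cops.  We have not
seen the operation used to prove Theorem \ref{thm:main}.

Section \ref{sec:construction} defines the digraph, and Section
\ref{sec:analysis} proves Theorem \ref{thm:main} without appeal to any
earlier result on the game.  Section \ref{sec:upper} notes that the cop
number of the example is exactly four.

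\section{Construction}
\label{sec:construction}

Let $G$ be the graph of the dodecahedron (Figure \ref{fig:construction}).
It is planar and connected, it has 20 vertices and 30 edges, every vertex
has three neighbors, and there are no cycles of length three or four.

Form a digraph $D$ by replacing each edge $uv$ of $G$ with the directed
4-cycle
\[
  u \to (u,v) \to v \to (v,u) \to u,
\]
where $(u,v)$ and $(v,u)$ are new vertices.  We call the 20 original
vertices \emph{corners}\/ and the 60 new ones \emph{lanes}, and say that
the lane $(u,v)$ \emph{ends}\/ at $v$.  Two corners are \emph{neighbors}\/
if they are adjacent in $G$.

Clearly $D$ is an oriented graph.  It is planar, because each 4-cycle can
be drawn in a thin strip along the edge it replaces.  It is strongly
connected, because $G$ is connected and each edge has become a directed
cycle through both of its ends.

\begin{figure}[htbp]\centering
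\begin{tikzpicture}[>=stealth,
    corner/.style={circle,fill,inner sep=1.8pt},
    lane/.style={circle,draw,inner sep=1.8pt}]
  \foreach \t in {90,162,234,306,378} {
    \draw (\t:2.2) -- ({\t+72}:2.2);
    \draw (\t:2.2) -- (\t:1.45) -- ({\t+36}:1.2) -- ({\t+72}:1.45);
    \draw ({\t+36}:1.2) -- ({\t+36}:0.6) -- ({\t+108}:0.6);
    \fill (\t:2.2) circle (2.4pt);
    \fill (\t:1.45) circle (2.4pt);
    \fill ({\t+36}:1.2) circle (2.4pt);
    \fill ({\t+36}:0.6) circle (2.4pt);
  }
  \node[corner,label=left:{$u$}] (u) at (4.5,0.2) {};
  \node[corner,label=right:{$v$}] (v) at (8.1,0.2) {};
  \node[lane,label=above:{$(u,v)$}] (p) at (6.3,0.9) {};
  \node[lane,label=below:{$(v,u)$}] (q) at (6.3,-0.5) {};
  \draw[->,thick] (u) -- (p);
  \draw[->,thick] (p) -- (v);
  \draw[->,thick] (v) -- (q);
  \draw[->,thick] (q) -- (u);
\end{tikzpicture}
\caption{The dodecahedron, and the directed cycle that replaces an edge $uv$.}
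\label{fig:construction}
\end{figure}

\section{Analysis}
\label{sec:analysis}

Say that a cop \emph{guards}\/ a corner if she can be there after at most
two moves in $D$.

\begin{lemma}
  \label{lem:guard}
  Let $v$ be a corner.  A cop who is not on $v$ guards at most one neighbor
  of $v$.  If she is on a lane ending at $v$, she guards none.
\end{lemma}

\begin{proof}
  A cop on a lane guards only the corner where it ends, which gives both
  claims for lanes.  A cop on a corner $x \neq v$ guards only $x$ and its
  neighbors.  Suppose that these include two neighbors $w, w'$ of $v$.
  Then $G$ contains the triangle $vww'$ if $x \in \{w,w'\}$, and the
  4-cycle $vwxw'$ otherwise.  Both are impossible.
\end{proof}

The robber's rule is to wait at a corner until a cop is one move away, and
then run to an unguarded neighbor.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let three cops play on $D$.  Call a position \emph{safe}\/ if it is the
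  robber's turn and he is on a corner with no cop on it.  Each cop has only
  one corner within one move of her starting vertex.  The robber starts on
  one of the remaining corners, so the position at his first turn is safe.
  It now suffices to show that from a safe position, say with the robber on
  $v$, he can reach another one without being caught.

  If no cop is on a lane ending at $v$, he stays put.  These lanes are the
  only vertices with an edge into $v$, so the position at his next turn is
  safe.

  Otherwise, by Lemma \ref{lem:guard}, one cop guards no neighbor of $v$
  and the other two guard at most one each.  Hence one of the three
  neighbors, say $w$, is unguarded, and the robber spends his next two
  turns moving along $v \to (v,w) \to w$.  The lane $(v,w)$ is empty when
  he enters it, since a cop there would guard $w$.  No cop can enter it in
  reply, since its only incoming edge is from $v$, where there was no cop.
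  Finally, as $w$ was unguarded, no cop is on $w$ after either of the
  cops' two replies.  So the robber arrives at $w$, and the position at his
  next turn is safe.
\end{proof}

With $\delta$ in place of three, the same proof shows that the strong
2-subdivision of any graph with girth at least five and minimum degree
$\delta$ has cop number at least $\delta+1$.

\section{Upper bound}
\label{sec:upper}

To finish, we record that this construction cannot give more than four
cops in the plane.  We use the following result of Gahlawat, Myint, and Sen
\cite[Theorem 4.4]{GMS}.

\begin{theorem}
  \label{thm:GMS}
  Let $H$ be a finite connected simple graph with cop number $k$.  Its
  strong 2-subdivision, obtained by replacing every edge with a directed
  4-cycle as in Section \ref{sec:construction}, has cop number $k$ or
  $k+1$.
\end{theorem}

\begin{proposition}
  The strong 2-subdivision of a connected planar graph has cop number at
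  most four.  In particular, $D$ has cop number exactly four.
\end{proposition}

\begin{proof}
  Connected planar graphs have cop number at most three \cite{AF}, so
  Theorem \ref{thm:GMS} gives the upper bound.  Section \ref{sec:analysis}
  gives the matching lower bound for $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Aigner and M. Fromme, A game of cops and robbers,
  \emph{Discrete Appl. Math.} \textbf{8} (1984), 1--12.

\bibitem{BM} A. Bonato and B. Mohar, Topological directions in Cops and
  Robbers, \emph{J. Comb.} \textbf{11} (2020), 47--64.

\bibitem{BN} A. Bonato and R. Nowakowski, \emph{The Game of Cops and
  Robbers on Graphs}, American Mathematical Society, 2011.

\bibitem{BHMS} P. Bradshaw, S. A. Hosseini, B. Mohar, and L. Stacho, On the
  cop number of graphs of high girth, arXiv:2005.10849.

\bibitem{CHM} A. Clow, M. A. Huggan, and M. E. Messinger, Cops and
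  attacking robbers with cycle constraints, arXiv:2408.02225.

\bibitem{DGSS} S. Das, H. Gahlawat, U. K. Sahoo, and S. Sen, Cops and
  Robber on some families of oriented graphs, \emph{Theoret. Comput. Sci.}
  \textbf{888} (2021), 31--40.

\bibitem{Frankl} P. Frankl, Cops and robbers in graphs with large girth and
  Cayley graphs, \emph{Discrete Appl. Math.} \textbf{17} (1987), 301--305.

\bibitem{FKL} A. Frieze, M. Krivelevich, and P.-S. Loh, Variations on cops
  and robbers, \emph{J. Graph Theory} \textbf{69} (2012), 383--402.

\bibitem{GMS} H. Gahlawat, Z. M. Myint, and S. Sen, Cops and robber on
  variants of retracts and subdivisions of oriented graphs,
  arXiv:2307.00584.

\bibitem{Khatri} D. Khatri, N. Komarov, A. Krim-Yee, N. Kumar, B. Seamone,
  V. Virgile, and A. Xu, A study of cops and robbers in oriented graphs,
  arXiv:1811.06155.

\bibitem{LO} P.-S. Loh and S. Oh, Cops and robbers on planar directed
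  graphs, \emph{J. Graph Theory} \textbf{86} (2017), 329--340;
  arXiv:1507.01023.

\bibitem{NW} R. Nowakowski and P. Winkler, Vertex-to-vertex pursuit in a
  graph, \emph{Discrete Math.} \textbf{43} (1983), 235--239.

\bibitem{Quilliot} A. Quilliot, \emph{Jeux et pointes fixes sur les
  graphes}, Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\end{thebibliography}

\end{document}
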